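\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{hypothesis}[theo]{Hypothesis}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal strong convergence rates for the simulation of SLE curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

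\begin{abstract}
The usual way to simulate an SLE$_\kappa$ curve is to sample its driving Brownian motion at $n$ equidistant times, interpolate, and solve the Loewner equation exactly. We determine the uniform error of this scheme for every $\kappa>0$. For $\kappa\neq8$ it is almost surely $n^{-\alpha+o(1)}$, where
\[
\alpha=\min\Big\{\frac12,\;1-\frac{\kappa}{24+2\kappa-8\sqrt{8+\kappa}}\Big\}.
\]
This is more than three times the exponent known before. For $\kappa=8$, the case left out by Tran's convergence theorem, the scheme converges almost surely and its root mean square error is $(\log n)^{-1/4+o(1)}$. In both cases no method based on the same samples has a better exponent. The proof adapts the weighted error technique that Bossy and Olivero used for the Milstein scheme. It shows that the Loewner flow is approximated at order one down to height $n^{-1/2}$, up to logarithms. The results also cover the vertical slit and Ninomiya--Victoir schemes.
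\end{abstract}

\section{Introduction and main result}

The Schramm--Loewner evolution (SLE) goes back to Schramm \cite{Sch}, who proposed it as the scaling limit of interfaces in critical planar models. Let $\kappa>0$, let $B$ be a standard Brownian motion with filtration $(\F_t)$, and put $U=\sqrt\kappa B$. For $z$ in the upper half-plane $\HH$, consider
\begin{equation}\label{eq:loewner}
\partial_tg_t(z)=\frac{2}{g_t(z)-U_t},\qquad g_0(z)=z .
\end{equation}
The points whose solution survives beyond time $t$ form a domain $H_t$, which $g_t$ maps conformally onto $\HH$. Write $f_t(w)=g_t^{-1}(w+U_t)$. Almost surely $\gamma(t)=\lim_{y\downarrow0}f_t(iy)$ is a continuous curve, and $H_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$. This is due to Rohde and Schramm \cite{RS} for $\kappa\ne8$, and to Lawler, Schramm and Werner \cite{LSW} for $\kappa=8$.

The standard algorithm for drawing $\gamma$, suggested by Marshall and Rohde \cite{MR}, replaces $U$ by an interpolation of $n$ of its values (see Kennedy \cite{Ken} for a survey). Its convergence is delicate, because the curve is not a continuous functional of the driver. Tran \cite{Tran} proved uniform convergence for $\kappa\neq8$. With $\alpha$ as in the abstract, his estimate gives the order $\frac12(1-\sqrt{1-\alpha})$. As far as we know, two questions have remained open since then: what is the true rate, and does the algorithm converge when $\kappa=8$?

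We answer both. At every time, the error is at most a power of $\log n$ times the diameter of the piece of $\gamma$ drawn during the last two steps. So the regularity of $\gamma$ dictates the rate, and we show that this rate cannot be beaten by another use of the same samples.

The argument comes from the numerical analysis of square root diffusions. The process $V=(g_t(z)-U_t)^2$ solves
\[
dV_t=(4+\kappa)\,dt-2\sqrt{V_t}\,dU_t,
\]
a Cox--Ingersoll--Ross equation with a complex initial value. Its Milstein step $V\mapsto(\sqrt V-\Delta U)^2+4\Delta t$ is exactly a step of the Loewner flow with a piecewise constant driver. For real equations of this type, Bossy and Olivero \cite{BO} obtained order one by combining two devices. An exponential weight absorbs the singular term in the error equation, and a corrected local error is of higher order than the plain one. We follow that plan. In \cite{BO} the weight is removed through exponential moments of $\int ds/V_s$, which restricts the parameters. Here the imaginary part of the flow bounds the weight pathwise, so no condition on $\kappa$ is needed.

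Other discretizations have been considered. Foster, Lyons and Margarint \cite{FLM} proposed the Ninomiya--Victoir splitting, whose convergence was studied by Chen and Margarint \cite{CM}. The integrating factor that we use appears, for the reverse flow, in the deterministic stability estimate of Johansson Viklund, Rohde and Wong \cite{JRW}, on which \cite{Tran} relies. That estimate sees only the uniform distance between the two drivers, whereas we also use that their difference is centred on each step.

The interpolation is described by a profile $\psi$, on which we make the following standing assumption.

\begin{hypothesis}\label{hyp:0}
The function $\psi:[0,1]\to[0,1]$ is nondecreasing, with $\psi(0)=0$ and $\psi(1)=1$.
\end{hypothesis}

\subsection{The interpolation scheme}

Let $h=1/n$, $t_k=kh$ and $\eta(t)=\lfloor nt\rfloor h$. The approximate driver is
\[
\wt U_t=U_{t_k}+\psi\Big(\frac{t-t_k}{h}\Big)(U_{t_{k+1}}-U_{t_k}),\qquad t_k\le t\le t_{k+1}.
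\]
A tilde always marks an object built from $\wt U$ instead of $U$. The output of the scheme is $\wt\gamma(t)=\lim_{y\downarrow0}\wt f_t(iy)$. The profile $\psi(u)=\sqrt u$ gives the tilted slit algorithm of \cite{MR,Tran}, and $\psi(u)=u$ gives the Wong--Zakai approximation.

For $z\in H_t$ write $Z_t=X_t+iY_t=g_t(z)-U_t$ and $\Upsilon_t=Y_t/|g_t'(z)|$. Put $Y_t=0$ if $z\notin H_t$. Equation \eqref{eq:loewner} gives
\begin{equation}\label{eq:basic}
Y_t=\Im z\;e^{-2\int_0^t|Z_s|^{-2}ds},\qquad g_t'(z)=e^{-2\int_0^tZ_s^{-2}ds},\qquad \Upsilon_t=\Im z\;e^{-4\int_0^tY_s^2|Z_s|^{-4}ds}.
\end{equation}
Thus $Y$ and $\Upsilon$ decrease, $(\Im z)^2\le Y_t^2+4t$, and $|g_t'(z)|\le\Im z/Y_t$. Also $\Upsilon_t(f_t(w))=\Im w\,|f_t'(w)|$, and by Koebe's theorem
\begin{equation}\label{eq:koebe}
\Upsilon_t(z)/2\le\dist(z,\partial H_t)\le2\Upsilon_t(z).
\end{equation}
The hull $\HH\setminus H_t$ has half-plane capacity $2t$ and lies in $\{|\Re z|\le\sup_{[0,t]}|U|,\ \Im z\le2\sqrt t\}$. These facts hold for the scheme too; see \cite{Law}.

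\subsubsection*{Known properties of $\gamma$}

Set
\[
\alpha_*=1-\frac{\kappa}{24+2\kappa-8\sqrt{8+\kappa}},\qquad \alpha=\alpha_*\wedge\frac12,\qquad\theta=\frac{8+\kappa}{8+2\kappa}.
\]
We have $\alpha_*<\frac12$ exactly when $\kappa>1$, and $\alpha_*=0$ exactly when $\kappa=8$. The norm $\|\cdot\|$ is the supremum norm on $[0,1]$. We use the following results from the literature.

\begin{lem}\label{lem:known}
\begin{enumerate}
\item[(a)] {\rm\cite{JL1}} If $\kappa\ne8$, then almost surely $\gamma$ is H\"older continuous of every order less than $\alpha$ on $[0,1]$, and of every order less than $\alpha_*$ on compact subsets of $(0,1]$.
\item[(b)] {\rm\cite{JL2}} If $\kappa\neq8$ and $\alpha_*<a<\frac12$, then almost surely some $t\in(0,\frac12]$ satisfies $y|f_t'(iy)|=y^{2a+o(1)}$ as $y\downarrow0$. (These times form a set of positive dimension. By scaling, the choice of the horizon $\frac12$ is immaterial.)
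\item[(c)] If $\kappa=8$ and $\varepsilon>0$, then $\sup_{0\le s<t\le1}|\gamma(t)-\gamma(s)|\,(\log\frac{e}{t-s})^{1/4-\varepsilon}$ is almost surely finite {\rm\cite[Theorem 1.3]{KMS}} and has a finite second moment {\rm\cite{Yuan}}.
\item[(d)] {\rm\cite{TY}} The support of the law of $\gamma$ for $\|\cdot\|$ contains the curve generated by any smooth driver starting at $0$.
\end{enumerate}
\end{lem}

\subsection{Optimal rate of convergence}

To control $\wt\gamma$ between grid times we need a second assumption.

\begin{hypothesis}\label{hyp:1}
The profile $\psi$ is absolutely continuous, and $\psi'(u)\le Ku^{-1/2}$ for some constant $K$.
\end{hypothesis}

The driver $\wt U$ is then locally Lipschitz on each $(t_k,t_{k+1}]$. By \cite{MR}, $\wt\gamma$ is well defined and continuous on these intervals.

Let $\G=\sigma(B_{t_1},\dots,B_{t_n})$. A \emph{method} is any left-continuous random function $\Phi_n:[0,1]\to\mathbb C$ with $\G$-measurable values. The scheme $\wt\gamma$ is one example.

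\begin{theo}\label{th:main}
Assume Hypotheses \ref{hyp:0} and \ref{hyp:1}, and let $(\Phi_n)$ be an arbitrary sequence of methods.
\begin{enumerate}
\item[(i)] If $\kappa\ne8$, then almost surely
\[
\|\wt\gamma-\gamma\|=n^{-\alpha+o(1)}\qquad\text{and}\qquad\|\Phi_n-\gamma\|\ge n^{-\alpha-o(1)}.
\]
\item[(ii)] If $\kappa=8$, then almost surely $\|\wt\gamma-\gamma\|\le(\log n)^{-1/4+o(1)}$. Moreover, for an absolute constant $c>0$ and all large $n$,
\[
\big(\E\|\wt\gamma-\gamma\|^2\big)^{1/2}=(\log n)^{-1/4+o(1)}\qquad\text{and}\qquad\big(\E\|\Phi_n-\gamma\|^2\big)^{1/2}\ge c(\log n)^{-1/4}.
\]
\item[(iii)] For every $\kappa>0$ and every fixed $t\in(0,1]$, almost surely $|\wt\gamma(t)-\gamma(t)|\le n^{-\theta+o(1)}$.
\end{enumerate}
\end{theo}

\paragraph{About Hypothesis \ref{hyp:1}.} Both the square root and the linear profile satisfy it. It enters the estimates only through Lemma \ref{lem:tip}, where it keeps the tip of the scheme away from the hull drawn two steps earlier. Profiles with a jump are treated in Section \ref{sec:split}.

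\medskip
Section \ref{sec:prelim} states the lemmas on which the proof is built. In Section \ref{sec:proof} we bound a weighted error of the flow, deduce the theorem, and extend it to splitting schemes. Section \ref{sec:concl} compares the rates. The lemmas of Section \ref{sec:prelim} are proved in Section \ref{sec:lemmas}.

\section{Some preliminary results for $\gamma$ and $\wt\gamma$}\label{sec:prelim}

From now on $n$ is large, and the positive constants $c,C$ depend only on $\kappa$ and $\psi$. We put
\[
\ell=\log n,\qquad\omega=\ell\sqrt h,\qquad y_n=\ell^2\sqrt h.
\]
A statement holds \emph{with overwhelming probability} if it fails with probability at most $e^{-c\ell^2}$. It then holds almost surely for all large $n$. An example is the event
\[
\Omega_n=\{\text{the oscillation of $U$ on each $[t_k,t_{k+1}]$, $k<n$, is at most }\omega\},
\]
on which $\|\wt U-U\|\le\omega$.

As in \cite{Tran}, we locate the tips of the curves by means of a box,
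\[
\BB=\{w:\ |\Re w|\le y_n,\ \ell^{-4}\sqrt h\le\Im w\le3y_n\}.
\]
For a conformal map $F$ on $\HH$, let $R(F)=\sup_{w\in\BB}\Im w\,|F'(w)|$. Any two points of $\BB$ are joined inside $\BB$ by a path of hyperbolic length at most $C\log\ell$. By Koebe's distortion theorem, $\log(\Im w\,|F'(w)|)$ is Lipschitz for the hyperbolic metric, with an absolute constant. Hence
\begin{equation}\label{eq:box}
\diam F(\BB)\le C(\log\ell)R(F),\qquad R(F)\le\ell^C\,\Im w\,|F'(w)|\quad\text{for all }w\in\BB.
\end{equation}

\begin{lem}[Tip of the scheme]\label{lem:tip}
Assume Hypothesis \ref{hyp:1}. On $\Omega_n$, $\wt\gamma(t)\in\wt f_{t-2h}(\BB)$ for all $t\in[2h,1]$.
\end{lem}

The exact curve need not stay in the image of the box, but it visits this set during every step.

\begin{lem}\label{lem:exact}
On $\Omega_n$, for all $s\in[0,1-h]$, the set $f_s(\BB)$ meets $\gamma[s,s+h]$, and $R(f_s)\le\ell^C\diam\gamma[s,s+h]$.
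\end{lem}

At a deterministic time the derivative is much smaller than at the times of Lemma \ref{lem:known}(b). The next statement gives the typical exponent in the spectrum of \cite{JL2}; we include a direct proof.

\begin{lem}\label{lem:fixed}
For fixed $t\in(0,1]$, almost surely $y|f_t'(iy)|=y^{2\theta+o(1)}$ as $y\downarrow0$.
\end{lem}

The same derivative measures what the samples leave undetermined.

\begin{lem}[Local lower bound]\label{lem:lower}
Let $\Phi_n$ be a method. With overwhelming probability, for all $t\in[0,1-2\ell^3h]$,
\[
\sup_{[t,\,t+2\ell^3h]}|\Phi_n-\gamma|\ge\ell^{-C}\sqrt h\,|f_t'(i\sqrt h)|.
\]
\end{lem}

When $\kappa=8$ we cannot afford to lose powers of $\ell$, and two further lemmas are required. The first is a mean square version of an estimate of Yuan \cite{Yuan}. For $y\le1$ define
\[
\rho(y)=\sup\{\Upsilon_t(z):\ t\le1,\ z\in H_t,\ Y_t(z)\le y\}\in[y,3].
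\]

\begin{lem}\label{lem:rho}
Let $\kappa=8$ and $L=\log(1/y)$. As $y\downarrow0$, we have $\E[\rho(y)^2]\le C(\log L)^2L^{-1/2}$, and almost surely $\rho(y)\le L^{-1/4+o(1)}$.
\end{lem}

The second says that SLE$_8$ may reach a point very suddenly, at a time which the samples do not reveal.

\begin{lem}\label{lem:sudden}
Let $\kappa=8$. There are $z\in\HH$ and $c_0>0$ such that the first time $T$ at which $\gamma$ hits $z$ has the following properties.
\begin{enumerate}
\item[(a)] The event $F_n=\{T\le\frac12,\ \dist(z,\gamma[0,T-n^{-20}])\ge2c_0\}$ has probability at least $c\ell^{-1/2}$.
\item[(b)] If, given $\G$, $T'$ is an independent copy of $T$, then $\P(T\le\frac12,\ |T-T'|\le n^{-20})\le C/n$.
\end{enumerate}
\end{lem}

\section{Proof of the main Theorem \ref{th:main}}\label{sec:proof}

We first compare the flows and then pass to the curves. For $z\in\HH$ let
\[
\e_t=\wt g_t(z)-g_t(z),\qquad\xi_t=\wt U_t-U_t.
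\]
While both flows are defined, $\e_t'=-2(\e_t-\xi_t)/(Z_t\wt Z_t)$.

\subsection{The Weighted Error}

Define the weight process
\[
\Gamma_t=\exp\Big(\int_0^t\frac{2\,ds}{Z_s\wt Z_s}\Big).
\]
It removes the singular linear term from the error equation, leaving
\begin{equation}\label{eq:split}
\Gamma_t\e_t=\int_0^t\Gamma_s'\xi_s\,ds=\int_0^t(\Gamma_s'-\Gamma_{\eta(s)}')\xi_s\,ds+\int_0^t\Gamma_{\eta(s)}'\xi_s\,ds .
\end{equation}
Here and below $\Gamma_s'$ stands for $2\Gamma_s/(Z_s\wt Z_s)$, at every $s$.

\begin{proposition}[Weighted Error]\label{prop:weighted}
Under Hypothesis \ref{hyp:0} alone, the following holds with overwhelming probability. For all $t\le1$ and $z\in\HH$ such that $Y_t(z)\vee\wt Y_t(z)\ge y_n$, we have $z\in H_t\cap\wt H_t$ and
\[
\big(Y_t(z)\vee\wt Y_t(z)\big)\,|\wt g_t(z)-g_t(z)|\le C\,\frac{(\log n)^3}{n}.
\]
\end{proposition}

This bound has the same form as the local laws obtained along characteristics for Dyson Brownian motion, for example in \cite{HL}.

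Fix $z$ with $\Im z>y_n/4$, and let $\tau=1\wedge\inf\{t:Y_t\wedge\wt Y_t\le y_n/4\}$. Put
\[
Q_t=(Y_t\wt Y_t)^{1/2},\qquad\lambda_t=-Q_t'/Q_t=|Z_t|^{-2}+|\wt Z_t|^{-2}.
\]
Since $(\Im z)^2\le Y_\tau^2+4$, and likewise for $\wt Y$, we have $Q_0/Q_\tau\le n$. Since $2/|Z\wt Z|\le\lambda$, the weight is controlled by $Q$. Thus, for $s\le t\le\tau$,
\begin{equation}\label{eq:weight}
\int_0^\tau\lambda_r\,dr\le\ell,\qquad\frac{Q_t}{Q_s}\le\frac{|\Gamma_s|}{|\Gamma_t|}\le\frac{Q_s}{Q_t}.
\end{equation}
Using also $Q_s^2\le|Z_s\wt Z_s|$, we get
\begin{equation}\label{eq:key}
|\Gamma_s'|\le\frac{|\Gamma_t|}{Q_t}\,\frac{2Q_s}{|Z_s\wt Z_s|}\le\frac{|\Gamma_t|}{Q_t}\sqrt{2\lambda_s}.
\end{equation}
The two terms of \eqref{eq:split} are handled by two technical lemmas.

\begin{lem}[Corrected local error]\label{lem:local}
On $\Omega_n$, for all $t\le\tau$, we have $|\Gamma'_{\eta(t)}|\le2|\Gamma'_t|$ and
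\[
\Big|\int_0^t(\Gamma_s'-\Gamma_{\eta(s)}')\xi_s\,ds\Big|\le Ch\ell^3\,\frac{|\Gamma_t|}{Q_t}.
\]
\end{lem}

\begin{lem}\label{lem:mart}
On $\Omega_n$, outside an event of probability at most $C\ell e^{-\ell^2/4}$, we have for all $t\le\tau$
\[
\Big|\int_0^t\Gamma_{\eta(s)}'\xi_s\,ds\Big|\le Ch\ell^{3/2}\,\frac{|\Gamma_t|}{Q_t}.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:weighted}]
We work on $\Omega_n$. By \eqref{eq:split}, the two lemmas and a union bound, with overwhelming probability
\begin{equation}\label{eq:net}
Q_t|\e_t|\le Ch\ell^3
\end{equation}
for all $z\in n^{-4}(\mathbb Z+i\mathbb Z)$ with $|z|\le2n$ and $\Im z>y_n/4$, and all $t\le\tau(z)$.

We extend \eqref{eq:net}, with a larger constant, to all $z$ and $t\le1$ such that $Y_t\wedge\wt Y_t\ge y_n/2$. If $|z|\le n$, then $|g_t'(z)|\le n$ and $\Upsilon_t(z)\ge n^{-2}$. By \eqref{eq:koebe} and the distortion theorem, the nearest lattice point $z'$ lies in $H_t$ and $|g_t(z')-g_t(z)|\le Cn^{-3}$. The same holds for $\wt g_t$. Hence $t\le\tau(z')$, and \eqref{eq:net} passes from $z'$ to $z$ because $Q_t\le n$. If $|z|>n$, then $|Z|\wedge|\wt Z|\ge|z|/2$ on $[0,1]$, as both drivers are bounded by $n\omega=\ell\sqrt n$. In this case \eqref{eq:split} gives $|\e_t|\le C\omega|z|^{-2}\le Ch/Q_t$.

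Now suppose that $Y_t\vee\wt Y_t\ge y_n$. For $s\le t$, as long as $Y_s\wedge\wt Y_s\ge y_n/2$, we have $|Y_s-\wt Y_s|\le Ch\ell^3/y_n=Cy_n/\ell$. By continuity, $Y\wedge\wt Y\ge\frac34(Y\vee\wt Y)$ on all of $[0,t]$. The claim follows from \eqref{eq:net}.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $s\le\tau$ and $r\in[\eta(s),s]$. Both $|Z_r-Z_s|$ and $|\wt Z_r-\wt Z_s|$ are at most $\omega+8h/y_n\le2\omega$. Moreover $\omega\sqrt{\lambda_s}\le C/\ell$. So $Z_r/Z_s$ and $\wt Z_r/\wt Z_s$ are $1+O(\omega\sqrt{\lambda_s})$, and $\Gamma_r/\Gamma_s=1+O(h\lambda_s)$. Therefore
\[
|\Gamma_{\eta(s)}'-\Gamma_s'|\le C\omega\sqrt{\lambda_s}\,|\Gamma_s'|,
\]
which gives the first claim. By $|\xi|\le\omega$ and \eqref{eq:key}, the integral is at most $C\omega^2|\Gamma_t|Q_t^{-1}\int_0^t\lambda_s\,ds$. We conclude with \eqref{eq:weight}.
\end{proof}

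\begin{proof}[Proof of Lemma \ref{lem:mart}]
The variable $I_k=\int_{t_k}^{t_{k+1}}\xi_s\,ds$ is centred Gaussian with variance at most $\kappa h^3$. It is $\F_{t_{k+1}}$-measurable and independent of $\F_{t_k}$. Both flows up to time $t_k$ are $\F_{t_k}$-measurable, and so is $a_k=\Gamma_{t_k}'\mathbf 1_{\{t_k<\tau\}}$. Put
\[
M_m=\sum_{k<m}a_kI_k,\qquad S_m=\kappa h^3\sum_{k<m}|a_k|^2.
\]
The exponential supermartingale inequality, applied to $\pm\Re M$ and $\pm\Im M$, gives for every $v>0$
\[
\P\big(\exists m\le n:\ S_m\le v,\ |M_m|\ge\ell\sqrt v\big)\le4e^{-\ell^2/4}.
\]
We discard these events for $v=8\kappa\ell h^2\,4^j/Q_0^2$, with $j$ an integer in $[0,3\ell]$.

Let $t\le\tau$ and $m=\lfloor nt\rfloor$. By \eqref{eq:weight}, $1\le Q_0|\Gamma_t|/Q_t\le n^2$, so this number lies in $(2^{j-1},2^j]$ for one such $j$. By Lemma \ref{lem:local} and \eqref{eq:key},
\[
S_m\le4\kappa h^2\int_0^t|\Gamma_s'|^2ds\le8\kappa\ell h^2\,\frac{|\Gamma_t|^2}{Q_t^2}.
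\]
Hence $|M_m|\le Ch\ell^{3/2}|\Gamma_t|/Q_t$. The remaining integral over $[\eta(t),t]$ is at most $2h\omega|\Gamma_t'|\le4h\omega|\Gamma_t|/Q_t^2\le h|\Gamma_t|/Q_t$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Steps 1--4 take place on the intersection of $\Omega_n$ with the event of Proposition \ref{prop:weighted}.

\paragraph{Step 1. From flows to curves.}
For $s\le1$, the map $\phi=g_s\circ\wt g_s^{-1}$ is holomorphic on $\{\Im w>y_n\}$, and there $|\phi(w)-w|\le Cy_n/\ell$. Cauchy's estimate gives $|\phi'-1|\le C/\ell$ on $\{\Im w\ge2y_n\}$. Therefore
\begin{equation}\label{eq:compare}
\wt Y_s(z)\ge2y_n\quad\Longrightarrow\quad|Z_s(z)-\wt Z_s(z)|\le Cy_n/\ell\ \text{ and }\ \wt\Upsilon_s(z)\le2\Upsilon_s(z).
\end{equation}
Apply this to $z=\wt f_s(2iy_n)$. This point belongs to both $\wt f_s(\BB)$ and $f_s(\BB)$, and \eqref{eq:box} yields
\begin{equation}\label{eq:RR}
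R(\wt f_s)\le\ell^CR(f_s).
\end{equation}
Let $t\in[2h,1]$ and $s=t-2h$. By Lemma \ref{lem:tip} and \eqref{eq:box},
\begin{equation}\label{eq:master}
|\wt\gamma(t)-f_s(w)|\le C(\log\ell)\big(R(f_s)+R(\wt f_s)\big)\qquad\text{for all }w\in\BB.
\end{equation}
For $t\le2h$, the bound on the size of the hulls gives $|\wt\gamma(t)|+|\gamma(t)|\le C\omega$.

\paragraph{Step 2. The upper bound in (i).}
By Lemma \ref{lem:exact} we can choose $w$ in \eqref{eq:master} with $f_s(w)\in\gamma[s,s+h]$. The same lemma and \eqref{eq:RR} then give
\begin{equation}\label{eq:localbound}
|\wt\gamma(t)-\gamma(t)|\le\ell^C\diam\gamma[t-2h,t],\qquad2h\le t\le1.
\end{equation}
For $\kappa\ne8$, Lemma \ref{lem:known}(a) now shows that $\|\wt\gamma-\gamma\|\le n^{-\alpha+o(1)}$ almost surely.

\paragraph{Step 3. Proof of (iii).}
Let $z=f_t(i\sqrt h)$ and $s=t-2h$. On $[s,t]$ we have $|Z|\ge Y\ge\sqrt h$. Hence $|Z_s(z)-i\sqrt h|\le3\omega+4\sqrt h$ and $Z_s(z)\in\BB$. Also $\Upsilon_s(z)\le e^8\Upsilon_t(z)$ by \eqref{eq:basic}. Taking $w=Z_s(z)$ in \eqref{eq:box} and \eqref{eq:master}, and using \eqref{eq:RR}, we obtain
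\[
|\wt\gamma(t)-\gamma(t)|\le\ell^C\sqrt h\,|f_t'(i\sqrt h)|+\int_0^{\sqrt h}|f_t'(iy)|\,dy .
\]
By Lemma \ref{lem:fixed}, the right-hand side is almost surely $n^{-\theta+o(1)}$.

\paragraph{Step 4. The upper bounds in (ii).}
By definition $R(f_s)\le\rho(4y_n)$. We claim that $R(\wt f_s)\le2\rho(4y_n)$. Let $z\in\wt f_s(\BB)$. If $\Im z\le2y_n$, then $\wt\Upsilon_s(z)\le2y_n\le\rho(4y_n)$. Otherwise $\wt Y_r(z)\in[2y_n,3y_n]$ for some $r\le s$. Then \eqref{eq:compare} gives $Y_r(z)\le4y_n$ and
\[
\wt\Upsilon_s(z)\le\wt\Upsilon_r(z)\le2\Upsilon_r(z)\le2\rho(4y_n).
\]
This proves the claim. Choosing $w$ as in Step 2, we get
\[
\|\wt\gamma-\gamma\|\le C(\log\ell)\,\rho(4y_n)+\sup_{2h\le t\le1}\diam\gamma[t-2h,t].
\]
By Lemmas \ref{lem:rho} and \ref{lem:known}(c), the right-hand side is at most $\ell^{-1/4+o(1)}$, both almost surely and in $L^2$. On the discarded event we use $\|\wt\gamma-\gamma\|\le2\|U\|+4$. Its contribution to the $L^2$ norm is at most $Ce^{-c\ell^2}$.

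\paragraph{Step 5. The lower bound in (i).}
If $\kappa\le1$, then $\alpha=\frac12$ and we apply Lemma \ref{lem:lower} at $t=0$, where $f_0'=1$. If $\kappa>1$, we apply it at the time provided by Lemma \ref{lem:known}(b). This gives $\|\Phi_n-\gamma\|\ge n^{-a-o(1)}$ almost surely, and we let $a\downarrow\alpha$ along a sequence. The choice $\Phi_n=\wt\gamma$ completes (i).

\paragraph{Step 6. The lower bound in (ii).}
We use a coupling of the noise, in the manner of \cite{MY}. Given $\G$, let $B'$ be an independent copy of $B$, and mark its objects with primes. Both paths produce the same $\Phi_n$. Let $G=F_n\cap\{\|\Phi_n-\gamma\|<c_0\}$.

On $G\cap G'$ we have $\|\gamma-\gamma'\|<2c_0$. So $|\gamma'(T)-z|<2c_0$, which forces $T>T'-n^{-20}$. By symmetry $|T-T'|\le n^{-20}$. Lemma \ref{lem:sudden}(b) yields
\[
\P(G)^2\le\E\big[\P(G\mid\G)^2\big]=\P(G\cap G')\le C/n.
\]
With Lemma \ref{lem:sudden}(a) we obtain
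\[
\P(\|\Phi_n-\gamma\|\ge c_0)\ge\P(F_n)-Cn^{-1/2}\ge c\ell^{-1/2}.
\]
This is the $L^2$ lower bound for every method, and in particular for $\wt\gamma$. \qed

\begin{rem}
By \eqref{eq:localbound} and Lemma \ref{lem:known}(a), the uniform order on compact subsets of $(0,1]$ is at least $\alpha_*$. For $\kappa<1$ this exceeds the order $\frac12$ at which the driver itself is approximated. Also, by Lemmas \ref{lem:fixed} and \ref{lem:lower}, no method improves on the order $\theta$ over the window $[t,t+2\ell^3h]$, for fixed $t\in(0,1)$.
\end{rem}

\subsection{Strong Convergence of the Splitting Schemes}\label{sec:split}

Let $\psi=\mathbf 1_{(q,1]}$ with $q\in[0,1)$. Then $\wt\gamma(t_k)=P_0\circ\dots\circ P_{k-1}(0)$, where
\[
P_j(w)=\Big(\big(\sqrt{w^2-4(1-q)h}+U_{t_{j+1}}-U_{t_j}\big)^2-4qh\Big)^{1/2}
\]
and the roots are taken in $\HH$. The case $q=0$ is the vertical slit algorithm, whose forward flow is the Milstein scheme for $V$. The case $q=\frac12$ is the Ninomiya--Victoir step of \cite{FLM}.

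\begin{corollary}
The polygonal line through the points $\wt\gamma(t_k)$ satisfies (i) and (ii) of Theorem \ref{th:main}, and (iii) at $t=1$.
\end{corollary}

\begin{proof}
The point $P_{k-2}\circ P_{k-1}(0)$ is the end point of the reverse flow \eqref{eq:reverse} below, run from $0$ for time $2h$. Its imaginary part lies in $[2\sqrt{(1-q)h},\sqrt{8h}]$, and on $\Omega_n$ its real part is at most $2\omega$ in modulus. So the conclusion of Lemma \ref{lem:tip} holds at grid times, and Steps 1--4 apply at those times. Linear interpolation adds at most $\max_k\diam\gamma[t_k,t_{k+1}]$ to the error, which Lemma \ref{lem:known} controls. The lower bounds hold for all methods.
\end{proof}

\section{Comparison of the Rates and Conclusion}\label{sec:concl}

Table \ref{tab} evaluates the theoretical exponents for several values of $\kappa$. The ratio of $\alpha$ to the exponent obtained from \cite{Tran} is $2(1+\sqrt{1-\alpha})$, which lies between $3.4$ and $4$.

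\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$\kappa$&$1$&$2$&$8/3$&$4$&$6$&$8$&$16$\\ \hline
Uniform, from \cite{Tran}&0.146&0.070&0.044&0.017&0.003&not covered&0.012\\ \hline
Uniform, optimal&0.500&0.260&0.168&0.067&0.011&logarithmic&0.048\\ \hline
Fixed time&0.900&0.833&0.800&0.750&0.700&0.667&0.600\\ \hline
\end{tabular}
\caption{Orders of convergence in $1/n$. The last two rows come from Theorem \ref{th:main}.}\label{tab}
\end{table}

The tilted slit, Wong--Zakai, vertical slit and Ninomiya--Victoir schemes all attain the best uniform exponent available from equidistant samples. This exponent is small near $\kappa=8$, but the loss comes from exceptional times: at a fixed time the order always exceeds $\frac12$.

We have not identified the $o(1)$ terms, and at $\kappa=8$ our lower bound holds in mean square rather than almost surely. Adaptive choices of the sampling times, as in \cite{Ken,FLM}, are not covered, and their optimal rate remains to be found.

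\section{Proofs for preliminary lemmas}\label{sec:lemmas}

\subsection{On the Position of the Tips}

\begin{proof}[Proof of Lemma \ref{lem:tip}]
Let $0<y\le\sqrt h$ and $w_r=x_r+iv_r=\wt Z_{t-r}(\wt f_t(iy))$. Since $\BB$ is compact, it suffices to show that $w_{2h}\in\BB$ and let $y\downarrow0$. With $D_r=\wt U_t-\wt U_{t-r}$,
\begin{equation}\label{eq:reverse}
dw_r=-\frac2{w_r}\,dr+dD_r,\qquad w_0=iy.
\end{equation}
So $v$ increases and $v_r^2\le y^2+4r$. The drift of $x$ points towards $0$, so $|x_r|$ is at most the total variation of $D$ on $[0,r]$. In particular $|x_{2h}|\le3\omega$. It remains to bound $v_{2h}$ from below.

Suppose that $D$ is $\Lambda$-Lipschitz on $[r,r+b]$, and that $v_r\ge\delta|x_r|$ with $0<\delta\le1$. We claim that
\begin{equation}\label{eq:cone}
v_{r+b}\ge\delta\min(\sqrt b,1/\Lambda).
\end{equation}
We may assume that $v<\delta/\Lambda$ on the whole interval. Whenever $v=\delta|x|$,
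\[
|x|'\le-\frac{2|x|}{|w|^2}+\Lambda\le-\frac\delta v+\Lambda<0.
\]
Hence $w$ stays in the cone $\{v\ge\delta|x|\}$. There $(v^2)'=4v^2/|w|^2\ge2\delta^2$, which proves \eqref{eq:cone}.

Write $t=t_k+d$ with $k\ge1$ and $0<d\le h$. By Hypothesis \ref{hyp:1}, we can take $\Lambda=K\ell\sqrt{2/d}$ and $\delta=1$ on $[0,d/2]$. This gives $v_d\ge c\sqrt d/\ell$. On the other hand $|x_d|\le\omega\psi(d/h)\le2K\ell\sqrt d$. So we can apply \eqref{eq:cone} again on $[d,d+h/2]$, with $\delta=c\ell^{-2}$ and $\Lambda=K\ell\sqrt{2/h}$. We obtain $v_{2h}\ge c\ell^{-3}\sqrt h\ge\ell^{-4}\sqrt h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exact}]
The argument is taken from \cite{JL1}. The set $\mathcal K=\HH\setminus Z_s(H_{s+h})$ is the hull at time $h$ for the driver $U_{s+\cdot}-U_s$. It has capacity $2h$ and lies in $\{|\Re w|\le2\omega,\ \Im w\le2\sqrt h\}$. Capacity is at most a constant times diameter times height \cite[Lemma 3.4]{JL1}. So a highest point $w$ of $\mathcal K$ satisfies $\Im w\ge c\sqrt h/\ell$, and $w\in\BB$.

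The circle of radius $\Im w/2$ about $w$ meets $\HH\setminus\mathcal K$. It also meets $\mathcal K$, because $\HH\setminus\mathcal K$ is simply connected. So it contains a point $w'\in\partial\mathcal K$. Both $f_s(w)$ and $f_s(w')$ lie in $H_s\cap\partial H_{s+h}\subset\gamma[s,s+h]$. By Koebe's one-quarter theorem, their distance is at least $\Im w\,|f_s'(w)|/8$. Now use \eqref{eq:box}.
\end{proof}

\subsection{On the Derivative at a Fixed Time}

\begin{proof}[Proof of Lemma \ref{lem:fixed}]
By the distortion theorem we may take $y=e^{-L}$ with $L$ a large integer. The process $w_r=Z_{t-r}(f_t(iy))$ solves \eqref{eq:reverse} with $D_r=U_t-U_{t-r}$, which is $\sqrt\kappa$ times a Brownian motion. It\^o's formula gives
\[
\log|w_r|=-L-\Big(2+\frac\kappa2\Big)\int_0^r\Re(w_s^{-2})\,ds+M_r,\qquad M_r=\int_0^r\Re(w_s^{-1})\,dD_s .
\]
By \eqref{eq:basic},
\begin{equation}\label{eq:derivative}
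\log|f_t'(iy)|=2\int_0^t\Re(w_s^{-2})\,ds=-\frac4{4+\kappa}\big(L+\log|w_t|-M_t\big).
\end{equation}
We have $\int_0^t|w_s|^{-2}ds=\frac12\log(\Im w_t/y)\le L$, so $\langle M\rangle_t\le\kappa L$. By the Borel--Cantelli lemma, almost surely $\sup_{[0,t]}|M|\le L^{2/3}$ for all large $L$.

The process $u=\log(|w|/\Im w)$ starts at $0$ and has martingale part $M$. Its drift $-(2+\frac\kappa2)\Re(w^{-2})-2|w|^{-2}$ is negative when $u\ge1$. So $u\le1+2L^{2/3}$ and, since $\Im w$ increases,
\[
t\le L\sup_{[0,t]}|w|^2\le Le^{2+4L^{2/3}}|w_t|^2.
\]
Moreover $w_t=f_t(iy)$ stays bounded as $y\downarrow0$. Hence $\log|w_t|=o(L)$. The lemma follows from \eqref{eq:derivative}, as $1+\frac4{4+\kappa}=2\theta$.
\end{proof}

\subsection{On the Error of an Arbitrary Method}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
The curves driven by $t\mapsto t$ and $t\mapsto-t$ are at two distinct points of $\HH$ at time $\frac12$. By Lemma \ref{lem:known}(d), there are disjoint compact sets $K_1,K_2\subset\HH$, each containing $\gamma(\frac12)$ with positive probability. Normalized conformal maps form a compact family, so $\dist(F(K_1),F(K_2))\ge2c_1|F'(i)|$ for some $c_1>0$ and every conformal map $F$ on $\HH$.

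Say that step $k$ is \emph{missed} if
\[
|\Phi_n-\gamma|(t_k+h/2)\ge c_1\sqrt h\,|f_{t_k}'(i\sqrt h)|.
\]
This event belongs to $\G\vee\F_{t_{k+1}}$. Let $B^*_u=h^{-1/2}(B_{t_k+hu}-B_{t_k})$, with associated curve $\gamma^*$. If $\gamma^*(\frac12)\in\HH$, then $\gamma(t_k+h/2)=f_{t_k}(\sqrt h\,\gamma^*(\frac12))$. So there is a $\G\vee\F_{t_k}$-measurable index $j\in\{1,2\}$ such that step $k$ is missed whenever $\gamma^*(\frac12)\in K_j$.

Given $\G\vee\F_{t_k}$, the path $B^*$ is a Brownian bridge on $[0,1]$ ending at $b=B_1^*$. On $[0,\frac12]$ its density with respect to Wiener measure is $\sqrt2\exp(b^2/2-(b-B^*_{1/2})^2)$. For $|b|\le1$ this is at least $\exp(-(1+|B^*_{1/2}|)^2)$. Hence, on $\{|b|\le1\}$, step $k$ is missed with conditional probability at least a constant $p>0$.

Condition successively on the steps, and then average over the independent increments. Since $\P(|b|\le1)\ge\frac12$, the probability that none of $m$ given steps is missed is at most $(1-p/2)^m$. Take $m=\lceil\ell^3\rceil$. With overwhelming probability, every interval $[t,t+2\ell^3h]\subset[0,1]$ contains a missed step $[t_k,t_{k+1}]$.

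It remains to compare the derivatives at $t$ and $t_k$. Put $y=\ell^5\sqrt h$ and $z=f_{t_k}(iy)$. On $\Omega_n$,
\[
|Z_t(z)-iy|\le(2\ell^3+1)\omega+4\ell^3h/y\le y/2 .
\]
By \eqref{eq:basic}, $|g_{t_k}'(z)|\le2|g_t'(z)|$, that is, $|f_{t_k}'(iy)|\ge\frac12|f_t'(Z_t(z))|$. The distortion theorem then gives $|f_{t_k}'(i\sqrt h)|\ge\ell^{-C}|f_t'(i\sqrt h)|$.
\end{proof}

\subsection{On the Case $\kappa=8$}

Fix $z\in\HH$ and let $J=\operatorname{arsinh}(X/Y)$. It\^o's formula gives
\[
dJ=\Big(4-\frac\kappa2\Big)\tanh J\,\frac{dt}{|Z|^2}-\frac{dU}{|Z|}.
\]
So for $\kappa=8$, $J$ is a standard Brownian motion in the clock $s=8\int|Z|^{-2}dt$. In this clock \eqref{eq:basic} reads
\begin{equation}\label{eq:clock}
Y=\Im z\,e^{-s/4},\qquad|Z|=Y\cosh J_s,\qquad\Upsilon=\Im z\,e^{-A_s},\qquad A_s=\frac12\int_0^s\frac{dr}{\cosh^2J_r}.
\end{equation}
The lifetime of $z$ is $T=\frac18\int_0^\infty|Z|^2ds<\infty$. By recurrence $A_\infty=\infty$. So by \eqref{eq:koebe}, $T$ is the first time at which $\gamma$ hits $z$.

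\begin{proof}[Proof of Lemma \ref{lem:rho}]
Call $z$ \emph{trapped} if for some $t\le1$ we have $z\in H_t$, $Y_t(z)\le2y$ and $\Upsilon_t(z)\ge1/L$. If $\rho(y)\ge4/L$, the distortion theorem provides a disc of radius $c\rho(y)$ made of trapped points.

A trapped point satisfies $1/L\le\Im z\le3$. It also satisfies $|\Re z|\le1+\|U\|$, for otherwise $|Z|\ge1$ and $Y_1\ge e^{-2}/L>2y$. Since $\P(1+\|U\|>\log L)\le C/L$, we get
\[
\E[\rho(y)^2]\le\frac CL+C(\log L)\sup_z\P(z\text{ is trapped}),
\]
where the supremum is over $|\Re z|\le\log L$ and $1/L\le\Im z\le3$.

Fix such a $z$. In the new clock, $M=\log\cosh J-A$ is a martingale, with $M_0\le2\log L$ and $\langle M\rangle_s=s-2A_s$. If $z$ is trapped, then \eqref{eq:clock} gives $A_L\le\log(3L)$. In that case $M\ge-\log(3L)$ on $[0,L]$ and $\langle M\rangle_L\ge L/2$. By the Dambis--Dubins--Schwarz theorem and the reflection principle, this has probability at most $C(\log L)L^{-1/2}$.

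This proves the moment bound. The almost sure bound follows from Markov's inequality along $L=2^j$, the Borel--Cantelli lemma and the monotonicity of $\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sudden}]
(a) Let $\mathbb Q$ be the law under which $J$ is a three-dimensional Bessel process started at $1$. Choose $C_0$ so that, with $\mathbb Q$-probability at least $\frac34$, $A_\infty\le C_0$ and $J_s\le C_0+s/16$ for all $s$. Take $z=e^{-C_0}(\sinh1+i)$, so that $J_0=1$. Let $S=80\ell$ and
\[
G=\{A_S\le C_0,\ \ 0<J_s\le C_0+s/16\text{ for all }s\le S\}.
\]
The law $\mathbb Q$ is the Doob transform of Brownian motion killed at $0$, and $\mathbb Q(J_S\le4\sqrt S)\ge\frac34$. Therefore
\[
\P(G)=\E_{\mathbb Q}[\mathbf 1_G/J_S]\ge\frac1{8\sqrt S}.
\]
Independently of $G$, with probability at least $\frac12$ we have $|J_s-J_S|\le s/16$ for all $s\ge S$.

When both events occur, \eqref{eq:clock} gives $|Z|\le e^{-s/8}$ for all $s$. The time remaining after the clock reaches $s$ is then at most $\frac12e^{-s/4}$. So $T\le\frac12$, and at time $T-n^{-20}$ the clock has not reached $S$. At that time $\Upsilon\ge e^{-2C_0}$. By \eqref{eq:koebe}, $F_n$ holds with $c_0=e^{-2C_0}/4$.

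(b) We return to the original time. Let $W=-\int\operatorname{sgn}(X)\,dB$, with the sign taken to be $1$ at $X=0$ and after $T$. This is a Brownian motion. By Tanaka's formula, $|X|-\sqrt8\,W$ is nondecreasing on $[0,T)$. Since $X_t\to0$ as $t\uparrow T$, it follows that $W_T=\min_{[0,T]}W$. The arcsine law then gives, for $0\le r<t$ and $b>0$,
\begin{equation}\label{eq:arcsine}
\P(T\in[t,t+b]\mid\F_r)\le\frac2\pi\arctan\sqrt{\frac b{t-r}}\le\sqrt{\frac b{t-r}}.
\end{equation}

Put $\delta=n^{-6}$. We have $T\ge(\Im z)^2/4$, so \eqref{eq:arcsine} with $r=0$ shows that $T$ lies within $2\delta$ of one of $t_0,\dots,t_n$ with probability at most $Cn^{-3/2}$. Also, outside a $\G$-measurable event of probability at most $2/n$, all the increments satisfy $(B_{t_{k+1}}-B_{t_k})^2\le4h\ell$.

Assume this last bound. Given $\G\vee\F_{t_k}$, the law of $B$ on $[t_k,t_{k+1}-\delta]$ has density at most $\sqrt{h/\delta}\,e^{2\ell}\le n^5$ with respect to its law given $\F_{t_k}$. So for every interval $I\subset[t_k+\delta,t_{k+1}-\delta]$ of length $2n^{-20}$, \eqref{eq:arcsine} with $r=t_k$ yields
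\[
\P(T'\in I\mid\G)\le n^5\sqrt{2n^{-20}/\delta}\le2n^{-2}.
\]
Given $\G$, the times $T$ and $T'$ are independent. We may therefore take $I=[T-n^{-20},T+n^{-20}]$ whenever $T\le\frac12$ is at distance more than $2\delta$ from the grid. Adding the three probabilities proves (b).
\end{proof}

\end{document}
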